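\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{setspace}

\theoremstyle{plain}
\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{lem}{\textbf{Lemma}}
\newtheorem{df}{\textbf{Definition}}
\newtheorem{cor}{\textbf{Corollary}}
\newtheorem{prop}{\textbf{Proposition}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}{\noindent {\it Proof}. }

\title{{\bf Archimedean oldforms for $\GL(n)$ and the Yangian of $\gl(2)$}}
\author{Claude}
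\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We count the oldforms in an arbitrary irreducible admissible representation $\pi$ of $\GL_n(\R)$ or $\GL_n(\C)$. For generic $\pi$ this was done by Humphries, and the answer is a binomial coefficient. We show that in general the generating series is $\prod_i(1-q^{m_i})/(1-q)^n$, with exponents $m_i$ obtained from the Langlands parameter by an explicit rule. In particular we get a closed formula for the multiplicity of every space of spherical harmonics in every irreducible representation. The series factors because the oldforms make up an irreducible module over the Yangian of $\gl_2$.
\footnote{{\it 2020 AMS Mathematics Classification}: 11F70, 22E46, 17B37.}
\end{abstract}

\onehalfspacing

\section{Introduction}

The local theory of newforms has two halves. The first finds the least level at which a representation has a nonzero vector. The second counts the vectors of higher level, the oldforms, and produces them from the newform. For generic representations of $\GL_n$ over a $p$-adic field the first half is due to Jacquet, Piatetski-Shapiro, and Shalika \cite{JPSS}. The second is due to Reeder \cite{Re}, who showed that raising the level by $j$ gives a space of dimension $\binom{j+n-1}{n-1}$. Atobe, Kondo, and Yasuda \cite{AKY} extended the first half to all irreducible representations, by letting the level be an $n$-tuple.

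\medskip

Now let $F=\R$ or $\C$, let $G=\GL_n(F)$, and let $K=K_n$ be $O(n)$ or $U(n)$. Here Humphries \cite{Hu} developed both halves for generic representations, and he found the analogous binomial formula. A generic representation is fully induced, so its $K$-types are given by Frobenius reciprocity. For a proper Langlands quotient one has instead an alternating sum involving Kazhdan-Lusztig-Vogan polynomials. As far as we know no closed formula was available in general, even for the multiplicities of the spherical harmonics. In this paper we give such a formula for the oldforms of every irreducible representation.

\medskip

We first say what a level is. Write $\N=\{0,1,2,\ldots\}$, let $e_1,\ldots,e_n$ be the standard basis of $F^n$, and let $\pi$ be an irreducible Harish-Chandra module for $G$. For $\mu\in\N^n$, let $\pi(\mu)$ be the space of $v\in\pi$ such that
$$
\pi(k)v=f(ke_1,\ldots,ke_n), \qquad k\in K,
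$$
for some polynomial map $f:(F^n)^n\rightarrow\pi$ of degree at most $\mu_i$ in the real coordinates of the $i$th variable. Over a $p$-adic field one would ask that $\pi(k)v$ depend only on the $ke_i$ modulo $\varpi^{\mu_i}$, and up to conventions these are the levels of \cite{AKY}. The space $\pi(m,0,\ldots,0)$ consists of the $K_{n-1}$-fixed vectors in the spherical harmonics of degree at most $m$, and these are the vectors studied in \cite{Hu}.

\medskip

Write $\pi$ as the Langlands quotient of $\delta_1\times\cdots\times\delta_r$, with essentially square-integrable $\delta_i$. The possible $\delta$ are listed below, with some numbers attached to them. Here $t\in\C$, and $\sigma$ is one of the two continuous embeddings $\C\rightarrow\C$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
F & \delta & \alpha & \beta\\ \hline
\R & \mathrm{sgn}^{\kappa}|\cdot|^t,\quad \kappa\in\{0,1\} & t+\kappa+\frac12 & t-\kappa-\frac12\\
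\R & D_{\kappa}\otimes|\det|^t,\quad \kappa\geq2 & t+\frac{\kappa}{2},\ \ t+\frac{\kappa}{2}+1 & t-\frac{\kappa}{2},\ \ t-\frac{\kappa}{2}-1\\
\C & (\sigma(z)/|z|)^{\kappa}|z|^{2t},\quad \kappa\geq0 & t+\frac{\kappa+1}{2} & t-\frac{\kappa+1}{2}
\end{array}
$$
($D_\kappa$ is the discrete series of lowest weight $\kappa$.) Altogether $\pi$ gives $n$ numbers $\alpha_i$ and $n$ numbers $\beta_i$. They are the shifts in its $L$-factors,
$$
L(s,\pi)={\prod}_i\Gamma_F(s-\tfrac12+\alpha_i), \qquad L(s,\tilde{\pi})={\prod}_i\Gamma_F(s-\tfrac12-\beta_i).
$$
Put $A_\pi(u)=\prod_i(u-\alpha_i)$ and $B_\pi(u)=\prod_i(u-\beta_i)$. To $\delta$ we also attach the segment
$$
\Delta(\delta)=\{t-\tfrac{\kappa-1}{2},\ t-\tfrac{\kappa-3}{2},\ \ldots,\ t+\tfrac{\kappa-1}{2}\}
$$
of length $\kappa$. We say it has {\it colour} $\sigma$; for $F=\R$ there is only one colour. The nonempty $\Delta(\delta_i)$ form a multisegment $\m$. Let $\m^\#$ be its Zelevinsky dual, taken one colour at a time. It is computed by the algorithm of M{\oe}glin and Waldspurger \cite{MW}. Define a partition $\lambda=\lambda_\pi$ by letting $\lambda_i$ be the number of segments of $\m^\#$ of length at least $i$.

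\begin{prop}\label{new}
The partition $\lambda$ has at most $n$ parts, and $\dim\pi(\lambda)=1$. If $\pi(\mu)\neq0$, then $\sum_{i\geq l}\mu_i\geq\sum_{i\geq l}\lambda_i$ for all $l$.
\end{prop}

For us this is a preliminary, which tells us where the count starts. It comes out of known Schur-Weyl type constructions, and we include a proof because we need the details. As in the generic case, the {\it oldforms} are the vectors obtained by raising the first entry of the level. Thus they are the elements of the spaces $\pi(\lambda+j\e)$, where $\e=(1,0,\ldots,0)$. Other levels will not be counted here.

\medskip

Let $h=2$ if $F=\R$, and $h=1$ if $F=\C$. Let $z$ run over the midpoints of all pairs of consecutive elements in all segments of $\m^\#$, and set
$$
A_\pi^\flat(u)=A_\pi(u)\prod_z\frac{u-z+h/2}{u-z-h/2}.
$$
This turns out to be a polynomial of degree $n$ (Lemma \ref{Lfactors}). Pair off its roots with those of $B_\pi$, counted with multiplicity, by the following rule.

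\begin{itemize}
\item Among the roots $\alpha$ of $A^\flat_\pi$ and $\beta$ of $B_\pi$ with $\beta-\alpha\in h\N$, choose a pair for which $\beta-\alpha$ is least.
\item Record the integer $1+(\beta-\alpha)/h$, delete $\alpha$ and $\beta$, and repeat until no such pair is left.
\end{itemize}

\noindent Let $m_1,\ldots,m_p$ be the integers recorded. Finally, let $d(\pi)$ be the {\it depth} of $\pi$, the largest size of a Jordan block of an element of its associated variety \cite{AGS}. Our main result is the following.

\begin{thm}\label{main}
Let $\pi$ be any irreducible admissible representation of $\GL_n(\R)$ or $\GL_n(\C)$. Then $\pi(\lambda+(2j+1)\e)=\pi(\lambda+2j\e)$ for all $j\geq0$, and
$$
\sum_{j\geq0}\dim\pi(\lambda+2j\e)\,q^j=\frac{(1-q^{m_1})\cdots(1-q^{m_p})}{(1-q)^n}.
$$
The number of factors is $p=n-d(\pi)$. Moreover, $\bigoplus_j\pi(\lambda+2j\e)$ is an irreducible highest weight module over the Yangian $Y(\gl_2)$, whose highest vector is the newform.
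\end{thm}

For generic $\pi$ one has $d(\pi)=n$, and we recover the formula of Humphries. For an example of a different kind, let $\pi$ be the Langlands quotient of $\delta_1\times\delta_2$ on $\GL_4(\R)$, where both $\delta_i$ are twists of discrete series of $\GL_2(\R)$. Suppose that $g=\min\Delta(\delta_1)-\max\Delta(\delta_2)$ is an integer, at least $2$. Then $\lambda=(\kappa_1+\kappa_2,0,0,0)$, and the series is
$$
(1-q^{\lfloor g/2\rfloor})(1-q^{\lceil g/2\rceil})/(1-q)^4.
$$

\medskip

The proof uses the exact functor $\Phi$ which sends a Harish-Chandra module $X$ to the space of $K$-equivariant polynomial maps $F^n\rightarrow X$. It is an archimedean version of taking mirahoric invariants at all levels at once. We define a $2\times2$ matrix $T(u)$ of operators on $\Phi(X)$, functorial in $X$, and show that on a principal series it is a product of $n$ elementary matrices. This gives the Yangian action. The functor $\Phi$ may well kill $\pi$. However, the oldforms of $\pi$ can be identified with $\Phi(\pi\otimes W)$ for a finite-dimensional $W$, and we prove that $\Phi$ is nonzero on {\it exactly one} constituent $\pi^\flat$ of $\pi\otimes W$. The $L$-factors of $\pi^\flat$ correspond to $A_\pi^\flat$ and $B_\pi$, and they determine the highest weight. A theorem of Tarasov then factors the module.

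\medskip

Several of the tools have a history. Looking at $K$-types of least degree is an idea of Howe \cite{Ho}. The Hecke algebra action in section 2 is that of Arakawa and Suzuki \cite{AS}. It was applied to Harish-Chandra modules by Ciubotaru and Trapa \cite{CT} over $\R$, and by Chan and Wong \cite{CW} over $\C$; Lemmas \ref{induction} and \ref{simple} are variants of their results. For $F=\C$ the matrix $T(u)$ is a case of a homomorphism used by Khoroshkin and Nazarov \cite{KN}. In finite-dimensional branching problems, Molev \cite{Mo1} factored multiplicity spaces by making them irreducible modules over a (twisted) Yangian of rank one.

\medskip

In the last section we work out two special cases. The multiplicities of spherical harmonics, when they occur, are governed by $L(s,\pi)$ and $L(s,\tilde\pi)$ alone (Corollary \ref{harm}). For unitary $\pi$ the binomial formula survives, with $n$ replaced by $d(\pi)$ (Corollary \ref{unitary}).

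\section{Preliminaries}

By a module we mean a $(\g,K)$-module of finite length, where $\g$ is the complexified Lie algebra of $G$. We write $\tilde X$ for the contragredient of $X$, and $\times$ for normalized induction from a block upper triangular subgroup.

\subsection{Polynomial maps and tensors}

Let $\sigma$ run over the continuous embeddings $F\rightarrow\C$, the colours, and let $\bar\sigma$ be the conjugate of $\sigma$. Thus $\bar\sigma=\sigma$ if $F=\R$. We have $V=F^n\otimes_\R\C=\bigoplus_\sigma V_\sigma$ and $\g=\bigoplus_\sigma\gl(V_\sigma)$, with standard bases $e_a^\sigma$ and $E_{ab}^\sigma$. The complexified Lie algebra $\kk$ of $K$ is spanned by the elements $E^\sigma_{ab}-E^{\bar\sigma}_{ba}$. The symmetric form on $V$ whose nonzero values on the basis are $\la e_a^\sigma,e_a^{\bar\sigma}\ra=1$ is $K$-invariant.

For a tuple $\bc=(c_\sigma)$ of non-negative integers, and a representation $X$ of $K$, put
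$$
V^{\bc}={\bigotimes}_\sigma V_\sigma^{\otimes c_\sigma}, \qquad M_{\bc}(X)=\Hom_K(V^{\bc},X).
$$
The group $S_{\bc}=\prod_\sigma S_{c_\sigma}$ acts by permuting the arguments.

\begin{df}
For $\mu\in\N^N$, let $\Phi_\mu(X)$ be the space of $K$-equivariant polynomial maps $(F^n)^N\rightarrow X$ which are homogeneous of degree $\mu_i$ in the $i$th variable.
\end{df}

\noindent Appending zeros to $\mu$ does not change this space. The functors $M_{\bc}$ and $\Phi_\mu$ are exact. Polarization gives
\begin{equation}\label{polar}
\Phi_\mu(X)=\bigoplus M_{\bc}(X)^{\prod_\sigma S_{\mu^\sigma}}.
\end{equation}
The sum is over all decompositions $\mu=\sum_\sigma\mu^\sigma$ in $\N^N$, with $c_\sigma=|\mu^\sigma|$, and $S_{\mu^\sigma}$ is the Young subgroup. We call $(\mu^\sigma)$ the coloured degree of the summand.

Suppose the centre of $K$ acts on $X\neq0$ by a character. Then there is a unique $\bc=\bc(X)$ with $M_{\bc}(X)\neq0$ and $|\bc|$ minimal, since for $F=\C$ the character determines $c_\sigma-c_{\bar\sigma}$. We write $M(X)=M_{\bc(X)}(X)$.

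\subsection{The degenerate affine Hecke algebra}

The algebra $\HH_c$ is generated by $S_c$ and commuting elements $y_1,\ldots,y_c$. The relations are $s_iy_i-y_{i+1}s_i=1$, and $s_iy_j=y_js_i$ for $j\neq i,i+1$, where $s_i=(i,i+1)$. The symmetric polynomials in the $y_i$ are central. Put $\HH_{\bc}=\bigotimes_\sigma\HH_{c_\sigma}$.

A segment of length $c$ defines two characters of $\HH_c$. In the first, $S_c$ acts trivially and the $y_i$ run through the segment in decreasing order. In the second, $S_c$ acts by the sign and the order is increasing. For a multisegment $\m$ of one colour, let $\zeta^+(\m)$ and $\zeta^-(\m)$ be the modules induced from the characters of the first and second kind. Let $\kappa(\m)$ be the partition formed by the lengths of the segments. We use the following standard facts.

\begin{itemize}
\item[(H1)] The composition factors of $\zeta^\pm(\m)$ do not depend on the order of the segments, and are the same for induction and coinduction. The restriction of $\zeta^-(\m)$ to $\HH_{c'}\otimes\HH_{c''}$ is filtered by the modules $\zeta^-(\m')\otimes\zeta^-(\m'')$ obtained by cutting each segment into a lower and an upper part. See \cite[Ch. 3 and 5]{Kl}.
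\item[(H2)] Let $Z(\m)$ be the unique composition factor of $\zeta^+(\m)$ containing the Specht module of $\kappa(\m)$. It is also the unique composition factor of $\zeta^-(\m^\#)$ containing the Specht module of the transpose of $\kappa(\m^\#)$. This is the Zelevinsky involution \cite{Ze,MW}, carried over to $\HH_c$ by \cite{Lu}; see \cite[\S3]{BC} for the $S_c$-types.
\end{itemize}

Let $X$ be a module and $\phi\in\Hom_\C(V^{\bc},X)$. If the $i$th argument has colour $\sigma$, set
$$
(\EE_i\phi)(\ldots,e_a^\sigma,\ldots)={\sum}_bE^\sigma_{ab}\cdot\phi(\ldots,e_b^\sigma,\ldots).
$$
This does not depend on the basis of $V_\sigma$, and it is a $(\g,K)$-endomorphism of $\Hom_\C(V^{\bc},X)$. Operators of different colours commute. Within one colour $[\EE_i,\EE_j]=(\EE_i-\EE_j)s_{ij}$, where $s_{ij}$ is the transposition. Number the arguments of each colour separately. Then, as in \cite{AS}, the operators
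\begin{equation}\label{y}
y_i=\EE_i-{\sum}_{j<i}s_{ji}-\tfrac{n+1-h}{2}
\end{equation}
define an action of $\HH_{\bc}$, which preserves $M_{\bc}(X)$.

\begin{lem}\label{induction}
\begin{itemize}
\item[(1)] For $\delta$ as in the table, $|\bc(\delta)|=\kappa$, and $M(\delta)$ is the character of the first kind attached to $\Delta(\delta)$.
\item[(2)] Let $X_1,X_2$ be nonzero modules with central characters. Then $\bc(X_1\times X_2)=\bc(X_1)+\bc(X_2)$, and $M(X_1\times X_2)$ is coinduced from $M(X_1)\otimes M(X_2)$.
\end{itemize}
\end{lem}

\pf For (1), the $K$-types of $\delta$ show that the least degree is $\kappa$, and that $M(\delta)$ is spanned by one symmetric map $\phi$. We may assume $\kappa>0$, and we must show $y_1=t+\frac{\kappa-1}{2}$. For characters this is immediate from (\ref{y}). For $D_\kappa\otimes|\det|^t$ use an eigenbasis $e_\pm$ of $SO(2)$. Then $\phi(e_-,e_+,\ldots,e_+)=0$, since the weight $\kappa-2$ does not occur. On $\phi(e_+,\ldots,e_+)$ the elements $E_{++}+E_{--}$ and $E_{++}-E_{--}$ act by $2t$ and $\kappa$. Hence $\EE_1=t+\frac\kappa2$, as required.

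For (2), let $n=n_1+n_2$, and split $V$ into two blocks accordingly. Evaluation at $1\in G$ gives a bijection $\phi\mapsto\bar\phi$ from $M_{\bc}(X_1\times X_2)$ to $\Hom_{K_{n_1}\times K_{n_2}}(V^{\bc},X_1\otimes X_2)$. The map $\bar\phi$ vanishes on basis tensors having fewer than $|\bc(X_l)|$ arguments in block $l$. This gives the least degree $\bc$, and shows that $M_{\bc}$ is coinduced as a representation of $S_{\bc}$. It remains to check that the restriction of $\bar\phi$ to tensors $w\in V^{\bc(X_1)}\otimes V^{\bc(X_2)}$, with the arguments from block $1$ placed first, is compatible with the $y_i$.

Let $e_a^\sigma$ be the $i$th argument of such a $w$. Evaluation at $1$ kills the image of the nilradical. So if $a$ is in block $1$, then $\overline{\EE_i\phi}(w)=(\EE_i^{(1)}+\frac{n_2}{2})\bar\phi(w)$, where $\EE_i^{(l)}$ is the operator for $X_l$. Suppose $a$ is in block $2$. The indices $b$ in block $2$ contribute $(\EE_i^{(2)}-\frac{n_1}{2})\bar\phi(w)$. For $b$ in block $1$ we may replace $E^\sigma_{ab}$ by $E^\sigma_{ab}-E^{\bar\sigma}_{ba}\in\kk$, and let it act on the arguments. Acting on the $i$th argument it contributes $n_1\bar\phi(w)$ in total. Acting on the $j$th argument, of colour $\sigma$ and in block $1$, it contributes $s_{ji}\bar\phi(w)$. The remaining terms have too few arguments in block $2$, and vanish. Substituting in (\ref{y}), we find in both cases that $y_i$ acts as the corresponding operator for $X_1$ or $X_2$. $\square$

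\subsection{Passing to the associated graded module}

From now on $\pi$ is irreducible, and $\m=(\m^\sigma)$ is its multisegment. Let $\lambda^\sigma$ be the transpose of $\kappa((\m^\sigma)^\#)$, so that $\lambda=\sum_\sigma\lambda^\sigma$. Put $\bc=\bc(\pi)$ and $c=|\bc|$.

A nonzero finite-dimensional $K$-stable subspace $\pi_0$ defines a filtration $\pi_j=U_j(\g)\pi_0$. The graded module $\gr\pi$ is isomorphic to $\pi$ over $K$, and it is generated by $\pi_0$ over the symmetric algebra $S=S(\g/\kk)$. Its support is the associated variety. Let $\xi_{ab}^\sigma\in S$ be the image of $E_{ab}^\sigma$, and define an $S$-linear endomorphism $\xi$ of $S\otimes V$ by $\xi e_a^\sigma=\sum_b\xi_{ab}^\sigma e_b^\sigma$. It is self-adjoint. For $r\geq1$ the trace of $\xi^r$ on $V_\sigma$ is the symbol of a central element of $U(\g)$, so it kills $\gr\pi$. By Cayley-Hamilton, so do the entries of $\xi^n$.

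\begin{lem}\label{graded}
Let $M'\subset M(\pi)$ be a nonzero $\HH_{\bc}$-submodule, and let $\pi_0$ be spanned by the images of its elements. Then each space $\Hom_K(V_{\sigma_1}\otimes\cdots\otimes V_{\sigma_m},\gr\pi)$ is spanned by maps which, after reordering the arguments, have the form
$$
\phi(v_1,\ldots,v_c)\,\la v_{c+1},\xi^{r_1}v_{c+2}\ra\cdots\la v_{m-1},\xi^{r_j}v_m\ra, \qquad \phi\in M',\quad m=c+2j.
$$
\end{lem}

\pf Any $K$-map into $\gr\pi$ lifts through the surjection $S\otimes V^{\bc}\otimes M'\rightarrow\gr\pi$. Apply the first fundamental theorem of invariant theory for $O_n$ or $\GL_n$. It shows that our space is spanned by complete contractions of the $v_i$, the $c$ slots of some $\phi\in M'$, and copies of $\xi$. Such a contraction is a product of traces of powers of $\xi$, and of strands, each of which joins two of the $m+c$ positions and carries a power of $\xi$.

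Traces of positive powers act by zero. A strand joining two slots of $\phi$ produces a $K$-map from tensors of degree $c-2$ to $\gr\pi$, which is zero by minimality of $c$. So every slot of $\phi$ is filled by some $\xi^rv_i$. Finally, $\phi(\ldots,\xi v_i,\ldots)$ is the class of $\EE_i\phi$ in $\pi_1/\pi_0$. This is zero because $\EE_i\phi\in M'$. Hence only $r=0$ survives in the slots of $\phi$. $\square$

\begin{lem}\label{simple}
$M(\pi)\simeq\bigotimes_\sigma Z(\m^\sigma)$.
\end{lem}

\pf Taking $m=c$ in Lemma \ref{graded} gives $\dim M(\pi)=\dim M'$, so $M(\pi)$ is irreducible. Let $I=\delta_1\times\cdots\times\delta_r$. The traceless tensors in $V^{\bc(I)}$ with Young symmetry $(\kappa(\m^\sigma))_\sigma$ realize the minimal $K$-type of $I$, and this $K$-type occurs in the Langlands quotient \cite{Vo}. Therefore $\bc(\pi)=\bc(I)$, and $M(\pi)$ is a quotient of $M(I)$ containing the Specht module of $(\kappa(\m^\sigma))_\sigma$. Now use Lemma \ref{induction}, (H1), and (H2). $\square$

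\subsection{Oldforms as polynomial maps}

Unless we say otherwise, $\gr\pi$ is formed with $M'=M(\pi)$. We omit the superscript $\sigma$ when it is the inclusion $F\subset\C$. Let $x_a$ be the coordinates of $x\in F^n$, let $\bar x_a$ be their conjugates, and put
$$
\theta_r(x)={\sum}_{a,b}x_a(\xi^r)_{ab}\bar x_b.
$$
Up to a nonzero constant this is $\la x,\xi^rx\ra$. When there are several vector variables, $\theta_r$ is evaluated at the first.

\begin{lem}\label{levels}
\begin{itemize}
\item[(1)] $\lambda$ has at most $n$ parts, and $\Phi_\lambda(\pi)$ is a line $\C f$, of coloured degree $(\lambda^\sigma)$. If $\Phi_\mu(\pi)\neq0$, then $|\mu|\equiv|\lambda|$ mod $2$, and $\sum_{i\geq l}\mu_i\geq\sum_{i\geq l}\lambda_i$ for all $l$.
\item[(2)] $\Phi_{\lambda+2j\e}(\gr\pi)$ is spanned by the products $\theta_{r_1}\cdots\theta_{r_j}f$ with $0\leq r_i<n$.
\item[(3)] Evaluation at $(e_1,\ldots,e_n)$ maps $\Phi_{\lambda+2j\e}(\pi)$ isomorphically onto $\pi(\lambda+2j\e)$, and this space equals $\pi(\lambda+(2j+1)\e)$.
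\end{itemize}
\end{lem}

\pf By (H2), $Z(\m^\sigma)$ contains the Specht module of $\lambda^\sigma$. Since $\dim V_\sigma=n$, it follows that $\lambda^\sigma$ has at most $n$ parts. The dimension of the $S_{\mu^\sigma}$-invariants in $\zeta^-((\m^\sigma)^\#)$ is the number of $0$-$1$ matrices with row sums $\mu^\sigma$ and column sums $\kappa((\m^\sigma)^\#)$. This number is zero unless each partial sum of $\mu^\sigma$ is at most that of $\lambda^\sigma$, and it is one for $\mu^\sigma=\lambda^\sigma$. With (\ref{polar}) and Lemma \ref{simple}, this proves (1) when $|\mu|=c$.

By Lemma \ref{graded}, any $\Phi_\mu(\gr\pi)$ is spanned by products of an element of some $\Phi_{\mu'}(\pi)$, where $|\mu'|=c$, with quadratic factors. In particular $\mu'\leq\mu$ entry by entry, and (1) follows in general. If $\mu=\lambda+2j\e$, then $\mu'_1\leq\lambda_1$ forces $\mu'=\lambda$. All the quadratic factors then involve the first variable only, which gives (2).

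Averaging over $K$ shows that $\pi(\mu)$ is the sum of the images of the $\Phi_{\mu'}(\pi)$, for $\mu'\leq\mu$, under evaluation. For $\mu\in\lambda+\N\e$, only the $\mu'\in\lambda+2\N\e$ contribute, by (1). Their images increase with $\mu'$, since we can multiply by the squared length of the first variable. It remains to prove injectivity. Let $f'\in\Phi_{\lambda+2j\e}(\pi)$, and add an $F$-multiple of its $i$th variable to its $l$th variable, where $i<l$. The new terms have degrees which violate the $l$th inequality in (1), so $f'$ is unchanged. By Gram-Schmidt and homogeneity, $f'$ is determined by its values on orthonormal frames. By equivariance it is determined by $f'(e_1,\ldots,e_n)$. $\square$

\medskip

\noindent Proposition \ref{new} follows from (1), (3), and the above description of $\pi(\mu)$. Note that (1) characterizes $\lambda$ in terms of the dimensions of the $\Phi_\mu(\pi)$. Since $V$ is self-dual over $K$, we get $\lambda_{\tilde\pi}=\lambda_\pi$.

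\section{The Yangian action}

\subsection{Highest weight modules}

We follow \cite[Ch. 1 and 3]{Mo2}, with the spectral parameter multiplied by $h$. A module over $Y=Y(\gl_2)$ is given by a $2\times2$ matrix $T(u)=1+O(u^{-1})$ of formal series of operators satisfying
$$
(u-v)[T_{ij}(u),T_{kl}(v)]=h\big(T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)\big).
$$
If the operators $\ell_{ij}/h$ satisfy the commutation relations of the matrix units of $\gl_2$, then $1+(\ell_{ij})/(u-w)$ is such a matrix, for any $w\in\C$. These are the evaluation modules. Tensor products are defined by multiplying the matrices.

A {\it highest vector} is a nonzero vector killed by $T_{12}(u)$, on which $T_{11}(u)$ and $T_{22}(u)$ act by scalar series $\tau_1(u)$ and $\tau_2(u)$. We call $\tau_1/\tau_2$ its {\it ratio}. A tensor product of highest vectors is a highest vector, and the ratios multiply. The quantum determinant is a central series, multiplicative in tensor products, which acts on a highest vector by $\tau_1(u)\tau_2(u-h)$. A module generated by a highest vector is graded, with that vector in degree $0$ and $T_{21}(u)$ of degree $1$.

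\begin{thm}\label{tarasov}
{\rm (Tarasov)} Let $L$ be an irreducible highest weight module with ratio $\prod_{i=1}^n(u-\alpha_i)/(u-\beta_i)$. Let $m_1,\ldots,m_p$ be obtained from the $\alpha_i$ and $\beta_i$ by the pairing rule of the introduction. Then the Hilbert series of $L$ is $\prod_i(1-q^{m_i})/(1-q)^n$.
\end{thm}

\pf Renumber so that $(\alpha_1,\beta_1),\ldots,(\alpha_p,\beta_p)$ are the chosen pairs, in the order chosen. By \cite{Ta}, in the form given in \cite[Prop. 3.3.2]{Mo2}, $L$ is the tensor product of the $n$ irreducible evaluation modules with ratios $(u-\alpha_i)/(u-\beta_i)$, up to multiplying $T(u)$ by a scalar series. The $i$th factor is the simple $\mathfrak{sl}_2$-module of highest weight $(\beta_i-\alpha_i)/h$. It has dimension $m_i$ for $i\leq p$, and it is a Verma module for $i>p$. $\square$

\subsection{A functorial matrix of operators}

Let $\Phi(X)=\bigoplus_m\Phi_{(m)}(X)$ be the space of all equivariant polynomial maps $F^n\rightarrow X$. Let $\Psi(X)$ be the space of equivariant maps $\phi(v,x)$ which are linear in $v\in V_\sigma$ and polynomial in $x\in F^n$, where $\sigma$ is the inclusion. We record $\phi$ by the polynomials $\phi_a=\phi(e_a,\cdot)$. As before, $\Psi(X)$ carries the operator $(\EE\phi)_a=\sum_bE_{ab}\phi_b$.

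Put $\partial_a=\partial/\partial x_a$ and $\bar\partial_a=\partial/\partial\bar x_a$. For $F=\R$ the bars are to be ignored. Consider the column and the row
$$
\gamma_a=\begin{pmatrix}\bar\partial_a\\ x_a\end{pmatrix}, \qquad \rho_a=\begin{pmatrix}-\bar x_a&\partial_a\end{pmatrix}.
$$
The two entries of $\rho$ define maps $\Phi(X)\rightarrow\Psi(X)$, by $f'\mapsto(\rho_af')_a$. The two entries of $\gamma$ define maps $\Psi(X)\rightarrow\Phi(X)$, by $\phi\mapsto\sum_a\gamma_a\phi_a$.

\begin{df}
$T(u)=1+\gamma\circ(u+\frac n2-\EE)^{-1}\circ\rho$.
\end{df}

\noindent This is a $2\times2$ matrix of series of operators on $\Phi(X)$, and it is functorial in $X$. The coefficients of $T_{21}(u)$ and of $T_{12}(u)$ have the same spans, respectively, as the operators
$$
Q_r={\sum}_{a,b}x_a(E^r)_{ab}\bar x_b, \qquad Q_r'={\sum}_{a,b}\bar\partial_a(E^r)_{ab}\partial_b, \qquad r\geq0.
$$
Here $E^r$ is a power of the matrix $(E_{ab})$ over $U(\g)$. The $Q_r$ raise the degree by two, and the $Q_r'$ lower it by two. The coefficient of $u^{-1}$ in $T_{22}(u)-T_{11}(u)$ is $h\cdot\deg+n$. In particular, invariant subspaces are graded.

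\begin{prop}\label{factor}
Let $I=\chi_1\times\cdots\times\chi_n$ be a principal series, and let $\nu_a$ be the scalar by which $E_{11}$ acts on $\chi_a$. Evaluation at $1\in G$ identifies $\Phi(I)$ with $\bigotimes_a\Phi(\chi_a)$, and
$$
T(u)=L_n(u)\cdots L_1(u), \qquad L_a(u)=1+\frac{\gamma_a\rho_a}{u+\frac12-\nu_a}.
$$
Consequently $T(u)$ makes $\Phi(X)$ a $Y$-module for every subquotient $X$ of $I$, and in particular for every irreducible $X$.
\end{prop}

\pf The identification is Frobenius reciprocity. For $\phi\in\Psi(I)$ and $a\neq b$, equivariance gives
$$
(E_{ab}-E^{\bar\sigma}_{ba})\phi_b=(x_b\partial_a-\bar x_a\bar\partial_b)\phi_b+\phi_a=\rho_a\gamma_b\phi_b+\phi_a.
$$
Now evaluate at $1$. This kills the images of $E_{ab}$ and $E_{ab}^{\bar\sigma}$ for $a<b$, and turns $E_{aa}$ into the scalar $\nu_a+\frac{n+1}{2}-a$. On the resulting scalar polynomials we therefore have
$$
(\EE\phi)_a=(\nu_a+\tfrac{n-1}{2})\phi_a+{\sum}_{b<a}\rho_a\gamma_b\phi_b.
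$$
So $u+\frac n2-\EE$ is triangular, with scalar diagonal entries $u+\frac12-\nu_a$. Inverting it by the geometric series, we find
$$
T(u)=1+\sum_{l\geq1}\ \sum_{a_1>\cdots>a_l}\frac{\gamma_{a_1}\rho_{a_1}}{u+\frac12-\nu_{a_1}}\cdots\frac{\gamma_{a_l}\rho_{a_l}}{u+\frac12-\nu_{a_l}},
$$
which is the stated product. The matrix $\gamma_a\rho_a$ involves the $a$th coordinate only. Dropping the index, it is
$$
(\ell_{ij})=\begin{pmatrix}-\bar\partial\bar x&\bar\partial\partial\\ -x\bar x&x\partial\end{pmatrix}.
$$
For both fields $[\ell_{12},\ell_{21}]=h(\ell_{11}-\ell_{22})$ and $[\ell_{11},\ell_{22}]=0$. Also $[\ell_{11},\ell_{12}]=[\ell_{12},\ell_{22}]=h\ell_{12}$, and $[\ell_{22},\ell_{21}]=[\ell_{21},\ell_{11}]=h\ell_{21}$. Thus $\Phi(I)$ is a tensor product of evaluation modules. The last assertion follows from exactness, functoriality, and the subquotient theorem. $\square$

\subsection{The highest weight and $L$-factors}

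\begin{prop}\label{weight}
Let $X$ be irreducible, with $\Phi(X)\neq0$. The part of $\Phi(X)$ of least degree is a line, of coloured degree $\bc(X)$. It is spanned by a highest vector with ratio $A_X(u)/B_X(u)$.
\end{prop}

\pf By Lemma \ref{levels}(1), $\lambda_X$ has at most one part, and the first assertion follows. A vector on that line is a highest vector for degree reasons.

Suppose first that $X$ is a character of $F^\times$. The vector is $x^\kappa$ or $\bar x^\kappa$, and it generates $\Phi(X)$. From the matrix $(\ell_{ij})$ one reads off
$$
\tau_1(u)=\frac{u-\alpha}{u+\frac12-\nu}, \qquad \tau_2(u)=\frac{u-\beta}{u+\frac12-\nu},
$$
where $\nu=t$ if $F=\R$, and $\nu=t\pm\frac\kappa2$ if $F=\C$. For $F=\R$ the quantum determinant is therefore $(u-t-\frac12)/(u-t+\frac12)$, for both values of $\kappa$.

Next let $X=D_\kappa\otimes|\det|^t$, and put $w=u-t$. The vector is $f'(x)=\phi(x,\ldots,x)$, with $\phi$ as in the proof of Lemma \ref{induction}(1). By that proof $\EE$ acts on $(\partial_af')_a$ by $t+\frac\kappa2$. Euler's identity gives
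$$
\tau_2(u)=1+\frac{\kappa}{w-\frac\kappa2+1}=\frac{w+\frac\kappa2+1}{w-\frac\kappa2+1}.
$$
Since $X$ embeds in a principal series with exponents $t\pm\frac{\kappa-1}{2}$, the quantum determinant is
$$
\tau_1(u)\tau_2(u-2)=\frac{(w-\frac\kappa2)(w+\frac\kappa2-1)}{(w-\frac\kappa2+1)(w+\frac\kappa2)}.
$$
Solving for $\tau_1$, we get
$$
\frac{\tau_1(u)}{\tau_2(u)}=\frac{(w-\frac\kappa2)(w-\frac\kappa2-1)}{(w+\frac\kappa2)(w+\frac\kappa2+1)}=\frac{A_X(u)}{B_X(u)}.
$$

In general, let $I=\delta_1\times\cdots\times\delta_r$ be the standard module of $X$, and embed each $\delta_i$ in a principal series. Proposition \ref{factor} shows that $\Phi(I)=\Phi(\delta_r)\otimes\cdots\otimes\Phi(\delta_1)$ as a $Y$-module. Its part of degree $|\bc(I)|=|\bc(X)|$ is spanned by the product of the highest vectors. This maps onto the corresponding line in $\Phi(X)$, and the ratios multiply. $\square$

\section{End of the proof of Theorem \ref{main}}

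\subsection{A distinguished constituent of $\pi\otimes W$}

Let $W$ be the space of polynomials in $n-1$ vector variables which are homogeneous of degrees $\lambda_2,\ldots,\lambda_n$. It is a finite-dimensional representation of $G$. By Lemma \ref{levels},
\begin{equation}\label{old}
\Phi(\pi\otimes W)={\bigoplus}_{j\geq0}\Phi_{\lambda+2j\e}(\pi)\simeq{\bigoplus}_{j\geq0}\pi(\lambda+2j\e).
\end{equation}
We let $T(u)$ act here through the action of $\g$ on the tensor product.

\begin{prop}\label{unique}
The space $\Phi(\pi\otimes W)$ is irreducible under the coefficients of $T(u)$. Hence $\pi\otimes W$ has exactly one composition factor $\pi^\flat$ with $\Phi(\pi^\flat)\neq0$, counted with multiplicity, and $\Phi(\pi\otimes W)\simeq\Phi(\pi^\flat)$ is an irreducible $Y$-module with highest vector $f$.
\end{prop}

\pf Filter $\pi\otimes W$ by the subspaces $\pi_j\otimes W$. The graded module is $\gr\pi\otimes W$, with $S$ acting on the first factor. The operator $Q_r$ raises the filtration by at most $r$, and its symbol is multiplication by $\theta_r$. By Lemma \ref{levels}(2), the vectors $Q_{r_1}\cdots Q_{r_j}f$ span $\Phi(\pi\otimes W)$.

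Next we pair $\Phi(\pi\otimes W)$ with $\Phi(\tilde\pi\otimes W^*)$. On polynomials use the $K$-invariant bilinear form for which $x_a$ is the transpose of $\bar\partial_a$, and $\bar x_a$ that of $\partial_a$. The resulting pairing is perfect in each degree. The transpose of $Q_r'$ is
$$
{\sum}_{a,b}x_a\cdot\iota\big((E^r)_{ab}\big)\cdot\bar x_b,
$$
where $\iota$ is the principal anti-automorphism of $U(\g)$. Its symbol is $(-1)^r\theta_r$. We have $\lambda_{\tilde\pi}=\lambda$, and $W^*\simeq W$ over $K$. So the argument of the first paragraph applies to $\tilde\pi$, and shows that the images of these transposes span $\Phi(\tilde\pi\otimes W^*)$ in all degrees above $\lambda_1$. Dually, the common kernel of the $Q_r'$ on $\Phi(\pi\otimes W)$ is $\C f$.

A nonzero invariant subspace is graded, and its part of least degree lies in that kernel. So it contains $f$, and is everything. Now apply the exact functor $\Phi$ to a composition series of $\pi\otimes W$. We get a chain of invariant subspaces, which can have only one jump. The Yangian relations hold on $\Phi(\pi^\flat)$ by Proposition \ref{factor}. $\square$

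\subsection{The $L$-factors of $\pi^\flat$}

\begin{lem}\label{Lfactors}
$A_{\pi^\flat}=A_\pi^\flat$ and $B_{\pi^\flat}=B_\pi$.
\end{lem}

\pf For irreducible $X$, let $\Sigma^\sigma_X$ be the union of its segments of colour $\sigma$, as a multiset, and let $\Sigma_X$ be the union over all colours. Let $C_X^\sigma(u)$ be the monic polynomial whose roots are the infinitesimal character of $X$ for $\gl(V_\sigma)$. We have
\begin{align}
B_X(u-\tfrac12)&=C_X^\sigma(u)\prod_{y\in\Sigma_X^\sigma}\frac{u-y+h/2}{u-y+h/2-1},\label{B}\\
A_X(u+\tfrac12)&=B_X(u-\tfrac12)\prod_{y\in\Sigma_X}\frac{u-y-h/2}{u-y+h/2}.\label{A}
\end{align}
Indeed, both identities are multiplicative in the Langlands data, and for each line of the table the products telescope. (The infinitesimal character is $t$ in the first line, and $t\pm\frac{\kappa-1}{2}$ in the second. In the third it is $t+\frac\kappa2$ for the colour of $\delta$, and $t-\frac\kappa2$ for the other colour.) So it is enough to find $\Sigma^\sigma_{\pi^\flat}$ and $C^\sigma_{\pi^\flat}$.

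\medskip

Write $\bc=\bc'+\bc''$, where $c''_\sigma=\lambda_1^\sigma$ is the number of segments of $(\m^\sigma)^\#$. Since $f$ has coloured degree $(\lambda^\sigma)$, the module $\pi^\flat$ is a subquotient of $X'=\Hom_\C(V^{\bc'},\pi)$. Moreover $\bc(\pi^\flat)=\bc''$ and $M(\pi^\flat)^{S_{\bc''}}\neq0$, by Proposition \ref{weight}. We have $M_{\bc''}(X')=M(\pi)$, where in each colour we place the arguments from $V^{\bc'}$ first. The first $c'_\sigma$ operators $y_i$ come from endomorphisms of $X'$. The last $c_\sigma''$ are the operators (\ref{y}) for the module $X'$, because the operator $\EE_i$ of $X'$ equals $\EE_i-\sum_{j\leq c'_\sigma}s_{ji}$.

By Lemma \ref{simple} and (H2), $M(\pi)$ is a subquotient of $\bigotimes_\sigma\zeta^-((\m^\sigma)^\#)$. In the filtration of (H1), a term has $S_{\bc''}$-invariants only if all the upper parts have length at most one. There are exactly $c''_\sigma$ segments of colour $\sigma$, so each upper part is then the largest element of its segment. Thus on $M(\pi)^{S_{\bc''}}$ the symmetric polynomials in the last $c''_\sigma$ operators have a single generalized eigencharacter, given by these largest elements. Applying Lemma \ref{simple} to $\pi^\flat$, we conclude that
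$$
\Sigma^\sigma_\pi=\Sigma^\sigma_{\pi^\flat}\sqcup\Sigma^\sigma_0,
$$
where $\Sigma_0^\sigma$ consists of all elements of the segments of $(\m^\sigma)^\#$ other than the largest ones. Comparing with the central character of $M(\pi)$, we also see that $\pi^\flat$ occurs in a joint generalized eigenspace of $X'$ on which the first $c'_\sigma$ operators have the multiset of eigenvalues $\Sigma_0^\sigma$.

\medskip

Suppose a module $X$ has generalized infinitesimal character $(\nu_1,\ldots,\nu_n)$ for $\gl(V_\sigma)$. By Kostant's theorem \cite{Ko}, those of $X\otimes V_\sigma^*$ are obtained by replacing one $\nu_l$ by $\nu_l-1$. On the corresponding summand, the Casimir element shows that $\EE_1$ has the generalized eigenvalue
$$
-\tfrac12\big((\nu_l-1)^2-\nu_l^2-n\big)=\nu_l+\tfrac{n-1}{2}.
$$
So $y_1$ has the eigenvalue $y=\nu_l-1+h/2$ there, and $C^\sigma$ gets multiplied by $(u-y+h/2)/(u-y+h/2-1)$. The polynomial of the other colour, if there is one, does not change. Applying this one tensor factor at a time, we obtain
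$$
C^\sigma_{\pi^\flat}(u)=C^\sigma_\pi(u)\prod_{y\in\Sigma_0^\sigma}\frac{u-y+h/2}{u-y+h/2-1}.
$$
Now (\ref{B}) gives $B_{\pi^\flat}=B_\pi$. Then (\ref{A}) gives $A_{\pi^\flat}=A_\pi^\flat$, since the midpoints $z$ are the numbers $y+\frac12$ with $y$ in one of the $\Sigma_0^\sigma$. $\square$

\medskip

By (\ref{old}) and Proposition \ref{unique}, the oldforms make up an irreducible highest weight module, with $\pi(\lambda+2j\e)$ in degree $j$. Its ratio is $A_\pi^\flat/B_\pi$, by Proposition \ref{weight} and Lemma \ref{Lfactors}. Theorem \ref{tarasov} now gives the generating series in Theorem \ref{main}. The statement about odd levels is Lemma \ref{levels}(3). Only the value of $p$ is left.

\subsection{The number of factors}

\begin{lem}
$p=n-d(\pi)$.
\end{lem}

\pf The generating series has a pole of order $n-p$ at $q=1$. Put $d=d(\pi)$. It suffices to show that the dimension of $\Phi_{\lambda+2j\e}(\pi)$ has order of growth $j^{d-1}$. For $r\geq d$ the entries of $\xi^r$ vanish on the support of $\gr\pi$, so $\theta_r$ acts nilpotently. By Lemma \ref{levels}(2) the dimension is $O(j^{d-1})$.

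For the lower bound we change the filtration, and let $\pi_0$ be the span of the values of $f$. Choose a point of the associated variety at which $\xi$ specializes to an endomorphism $\xi_0$ with $\xi_0^{d-1}\neq0$. The fibre of $\gr\pi$ at that point is nonzero, and it is spanned by the values of $f$. So $f$ specializes to a nonzero vector-valued polynomial. Any polynomial in $\theta_0,\ldots,\theta_{d-1}$ which kills $f$ therefore gives an algebraic relation among the quadratic forms $\la x,\xi_0^rx\ra$, $r<d$. Their gradients $2\xi_0^rx$ are linearly independent whenever $\xi_0^{d-1}x\neq0$, so there is no nontrivial relation. Hence the monomials of degree $j$ in $\theta_0,\ldots,\theta_{d-1}$ give $\binom{j+d-1}{d-1}$ independent elements of $\Phi_{\lambda+2j\e}(\gr\pi)$. $\square$

\medskip

\noindent This completes the proof of Theorem \ref{main}.

\section{Spherical harmonics and unitary representations}

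Let $\mathcal{H}_m$ be the space of harmonic polynomials of degree $m$ on the Euclidean space $F^n$. For $F=\C$ it splits according to bidegree, and at most one summand is compatible with the central character of $\pi$. Recall that two segments are linked if their union is a segment different from both.

\begin{cor}\label{harm}
Let $\pi$ be irreducible, and let $c=\kappa_1+\cdots+\kappa_r$. If two segments of $\m$ of the same colour are linked, then $\Hom_K(\mathcal{H}_m,\pi)=0$ for all $m$. Otherwise this space vanishes unless $m\in c+2\N$, and
$$
\sum_{j\geq0}\dim\Hom_K(\mathcal{H}_{c+2j},\pi)\,q^j=\frac{(1-q^{m_1})\cdots(1-q^{m_p})}{(1-q)^{n-1}},
$$
where the $m_i$ are obtained by pairing off the shifts $\alpha_i$ of $L(s,\pi)$ with the shifts $\beta_i$ of $L(s,\tilde\pi)$.
\end{cor}

\pf The polynomials of degree $m$ decompose as $\mathcal{H}_m\oplus\mathcal{H}_{m-2}\oplus\cdots$, and each $\mathcal{H}_m$ is self-dual. By Lemma \ref{levels}(1), $\Phi(\pi)\neq0$ exactly when all segments of $\m^\#$ have length one. By \cite[Thm. 9.7]{Ze} this means that no two segments of $\m$ of the same colour are linked. In that case $\lambda=(c,0,\ldots,0)$ and $A_\pi^\flat=A_\pi$. Now multiply the series of Theorem \ref{main} by $1-q$. $\square$

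\medskip

Our last statement applies to every archimedean component of a discrete automorphic representation of $\GL_n$ with unitary central character.

\begin{cor}\label{unitary}
If $\pi$ is irreducible and unitary, of depth $d$, then
$$
\dim\pi(\lambda+2j\e)=\binom{j+d-1}{d-1}, \qquad j\geq0.
$$
\end{cor}

\pf Write $P_\pi(q)$ for the series in Theorem \ref{main}. Its pole at $q=1$ has order $d$, so it suffices to show that $P_\pi$ is a power of $1-q$. By Frobenius reciprocity,
$$
\Phi_\mu(\pi'\times\pi'')={\bigoplus}_{\mu'+\mu''=\mu}\Phi_{\mu'}(\pi')\otimes\Phi_{\mu''}(\pi'').
$$
If $\pi'\times\pi''$ is irreducible, the inequalities of Lemma \ref{levels}(1) show that $\lambda_{\pi'\times\pi''}=\lambda_{\pi'}+\lambda_{\pi''}$, and then that $P_{\pi'\times\pi''}=P_{\pi'}P_{\pi''}$. By the classification of the unitary dual \cite{Vo,Td}, $\pi$ is an irreducible product of Langlands quotients of modules
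$$
\delta|\det|_F^{(l-1)/2}\times\delta|\det|_F^{(l-3)/2}\times\cdots\times\delta|\det|_F^{(1-l)/2},
$$
where $\delta$ is essentially square-integrable and $|\cdot|_F$ is the normalized absolute value. So we may assume $\pi$ is one such quotient. Then $\m^\#$ consists of the segments of length $l$ centred at the points of $\Delta(\delta)$. Let $s$ and $s'$ run over the segments of lengths $l$ and $l-1$ centred at $0$. Using (\ref{A}) for $\delta$, we get
$$
\frac{A^\flat_\pi(u)}{B_\pi(u)}=\prod_s\frac{A_\delta(u-s)}{B_\delta(u-s)}\prod_{s'}\frac{B_\delta(u-s'-\frac12)}{A_\delta(u-s'+\frac12)}=\frac{A_\delta(u-\frac{l-1}{2})}{B_\delta(u+\frac{l-1}{2})}.
$$
The pairing rule first removes the common roots of $A_\pi^\flat$ and $B_\pi$, and records $m_i=1$ for each. By the table, all the remaining differences $\beta-\alpha$ are negative. Thus every $m_i$ equals $1$. $\square$

\end{document}
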